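\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, nicefrac}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\textnormal{\sffamily ALG}}
\newcommand{\poly}{\textnormal{\sffamily poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}

\title{The Optimal Exponent for Fixed-Parameter Tractable\\ Submodular Maximization over a Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

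\begin{document}
\maketitle

\begin{abstract}
We study how the runtime of fixed-parameter tractable (FPT) algorithms for non-monotone submodular maximization over a matroid must depend on the rank $r$. On a ground set of size $n$, the best known algorithm, due to Nematollahi, Vladu and Zhao, is randomized and gives a $1-\nicefrac{1}{e}-\eps$ approximation in time $n\cdot 2^{\widetilde{\cO}(r/\poly(\eps))}$. We obtain this ratio deterministically in time $\cO_\eps(n)\cdot\cO(1/\eps)^{(1-1/e)r}$, and we prove that the constant $1-\nicefrac1e$ in the exponent is optimal, even for randomized algorithms. We also eliminate the loss of $\eps$: the ratio $1-\nicefrac1e$ is achievable deterministically in time $n^2\cdot r^{(1-1/e+o(1))r}$, and this dependence on $r$ is again optimal. Both lower bounds hold unconditionally in the value oracle model, for partition matroids with two parts. Under a cardinality constraint, in contrast, we achieve the ratio $1-\nicefrac1e$ deterministically in time $n\cdot 2^{\cO(r)}$.
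\end{abstract}

\section{Introduction}
In matroid-constrained submodular maximization, we have oracle access to a submodular function $f:2^{[n]}\to\R_{\ge0}$ and to a matroid $\M\subseteq 2^{[n]}$ of rank $r$, and we look for an independent set of maximum value. If $f$ is monotone, the best ratio achievable in polynomial time is $1-\nicefrac1e$ \citep{NW78,CCPV11}. General submodular functions are harder. The best known polynomial-time ratio for them is $0.401$ \citep{BF24a}, and no polynomial-time algorithm achieves a constant ratio above $\nicefrac{8}{17}\approx0.471$ \citep{FK26}.

This difference disappears for \emph{fixed-parameter tractable} (FPT) algorithms, whose runtime has the form $h(r)\cdot\poly(n)$. \citet{RZ22} gave a $0.539$-approximation FPT algorithm for the cardinality constraint. \citet{NVZ26} then obtained a $1-\nicefrac1e-\eps$ approximation for every matroid, by a randomized algorithm with runtime $n\cdot 2^{\cO(r\ln^2r/\poly(\eps))}$ and memory $\cO(r\ln^2 r/\poly(\eps))$. To our knowledge, this is still the best FPT result for the problem (see also the summary table of \citealp{BFLS26}).

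The lower bound of \citet{NW78} applies to FPT algorithms, so no constant ratio above $1-\nicefrac1e$ is possible. However, that bound uses monotone functions, and it gives no information about the cost of \emph{reaching} $1-\nicefrac1e$ without monotonicity. For this cost, the known lower bound is $h(r)\ge 2^{\Omega(r)}$, with no growth as $\eps\to0$. It follows by taking $n=r$ in the theorem of \citet{FMV11} that every constant ratio above $\nicefrac12$ for unconstrained maximization requires $2^{\Omega(n)}$ value queries. We therefore ask:
\begin{quote}
What is the smallest $h(r)$ that allows a $1-\nicefrac1e-\eps$ approximation in time $h(r)\cdot\poly(n)$? What happens at $\eps=0$, and is randomness needed?
\end{quote}

We answer these questions up to lower-order terms in the exponent. Our first result improves the runtime and the memory of the algorithm of \citet{NVZ26} and removes its randomness. It also covers the case $\eps=0$.

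\begin{theorem}[Restatement of Theorem~\ref{thm:matroid} and Corollary~\ref{cor:exact}]\label{thm:intro_upper}
For maximizing a non-negative submodular function over a matroid of rank $r$, there are deterministic algorithms that achieve
\begin{enumerate}[i.]
\item a $1-\nicefrac1e-\eps$ approximation, for any $\eps\in(0,1)$, with $\cO(r/\eps)$ memory and runtime
\[
n\cdot 2^{\cO(r+\ln^3(1/\eps))}\cdot(1/\eps)^{(1-1/e)r};
\]
\item a $1-\frac1e+\frac1{9r}$ approximation with runtime $n^2\cdot 2^{\cO(r)}\cdot r^{(1-1/e)r}$.
\end{enumerate}
The runtime of the first algorithm is also at most $n\cdot(2/\eps)^{\cO(r)}$. All hidden constants are absolute.
\end{theorem}

The constant $1-\nicefrac1e$ appears here in the exponent as well as in the ratio. Our second result shows that it is optimal in the exponent too.

\begin{theorem}[Restatement of Corollary~\ref{cor:lower}]\label{thm:intro_lower}
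There is an absolute constant $c>0$ with the following property. Consider a randomized algorithm that makes at most $h(r)\cdot n^{d}$ value queries, for some constant $d$, on partition matroids with two parts.
\begin{enumerate}[i.]
\item If it achieves a $1-\nicefrac1e-\eps$ approximation with $0<\eps\le10^{-4}$, then for all sufficiently large $r$,
\[
h(r)\ge\left(\frac{c}{\eps\ln^2(1/\eps)}\right)^{(1-1/e)r}.
\]
\item If it achieves a $1-\nicefrac1e$ approximation, then $h(r)\ge r^{(1-1/e-o(1))r}$.
\end{enumerate}
\end{theorem}

Hence the best base $B$ for which a $1-\nicefrac1e-\eps$ approximation is possible in time $B^r\cdot\poly(n)$ is $\eps^{-(1-1/e)}$, up to a factor polylogarithmic in $1/\eps$. We leave that factor open. Our third result shows that the two parts in Theorem~\ref{thm:intro_lower} are necessary.

\begin{theorem}[Restatement of Theorem~\ref{thm:cardinality}]
For maximizing a non-negative submodular function over the sets of size at most $r$, there is a deterministic algorithm that achieves a $1-\nicefrac1e$ approximation with runtime $n\cdot2^{\cO(r)}$.
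\end{theorem}

Thus the ratio $1-\nicefrac1e$ costs $2^{\Theta(r)}$ under a cardinality constraint and $2^{\Theta(r\ln r)}$ under a matroid constraint. For monotone functions, it costs polynomial time under both.

\subsection{Overview of our approach}
We write $\rho:=1-\nicefrac1e$ and let $O$ be an optimal solution.

\paragraph{Branching on disjoint solutions.}
When an algorithm designed for monotone functions is run on a general function, it returns a set $S$ that competes with $f(O\cup R)$, for some $R\subseteq S$, instead of $f(O)$. The damage $f(O)-f(O\cup R)$ can be large, but its sum over pairwise disjoint sets $R$ is at most $f(O)$. So we compute $S$, guess which of its elements to keep, delete the others, and repeat. Among $m$ consecutive levels, one has damage at most $f(O)/m$. Repeating an algorithm on disjoint sets is a classical way to handle non-monotonicity \citep{LMNS09,GRST10}, and the idea of guessing and contracting optimal elements between the repetitions is taken from \citet{NVZ26}. Under a matroid constraint, we compute $S$ by the non-oblivious local search of \citet{FW14}. Then only $mr$ elements are offered for guessing along a branch, and guessing $b$ of them costs about $\binom{mr}{b}$.

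\paragraph{The exponent $1-\nicefrac1e$: discarding optimal elements.}
The obvious choice is $b=r$, so that some branch keeps every optimal element it meets. We show that $b\approx\rho r$ suffices. In the analysis, an optimal element contributes its full weight if we keep it, nothing if we delete it, and a $\rho$ fraction of its weight if we have not met it yet. Keeping each optimal element with probability $\rho$ therefore loses nothing in expectation.

\paragraph{The cardinality constraint: paying for guesses with depth.}
Under a cardinality constraint, we may ignore the optimal elements of small weight, because the greedy algorithm can use the slots that they free. Every correct guess then adds $\Omega(1/r)$ to the ratio. A branch with many guesses can tolerate more damage, so it can stop earlier. The resulting tree has depth $\Theta(r)$ but only $2^{\cO(r)}$ nodes.

\paragraph{The lower bound: two hidden sets at different scales.}
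We combine two functions of the type introduced by \citet{NW78}, each of which hides a set in one part of the matroid. The first part carries almost all of the value and little of the rank. It is so large that an FPT algorithm obtains essentially a $\rho$ fraction of its value. In the second part, every chosen element earns a small bonus. However, taking more than about $\rho r$ elements blindly scales down the value of the first part. To reach the ratio $\rho$ overall, the algorithm has to locate about $\rho r$ hidden elements among $\widetilde\Theta(r/\eps)$ candidates.

\paragraph{Comparison to \citet{NVZ26}.}
Their algorithm controls the damage by running continuous greedy on random samples. It then collects the $\cO(r\ln^2r/\poly(\eps))$ elements that beat the sampled ones, and branches on subsets of them. We keep their recursive structure, together with their observation that some level meets only a small part of the optimal value. Deleting earlier solutions replaces both the sampling and the filter. Restricting their enumeration to independent sets would already reduce the bound on their tree size to $(\ln r/\eps)^{\cO(r)}$, which is still superexponential in $r$. The main new ingredients here are the discarding of optimal elements, the stopping rule for the cardinality constraint, and the lower bound. Our results concern the offline setting only.

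\subsection{Additional related work}
\paragraph{FPT submodular maximization.}
\citet{Skowron17} gave FPT approximation schemes for restricted classes of monotone functions. For maximum coverage, FPT algorithms cannot achieve a constant ratio above $1-\nicefrac1e$ under Gap-ETH \citep{CGKLL19,Manurangsi20}. For non-monotone functions under a cardinality constraint, \citet{AEFNS22} and \citet{Kuhnle26} use disjoint solutions to build a small set that contains a $\nicefrac12-\eps$ approximation. \citet{BFLS26} simplify the filtering technique of \citet{NVZ26} and extend it to other constraints in random-order streams.

\paragraph{Deterministic submodular maximization.}
In polynomial time and under a matroid constraint, deterministic algorithms achieve $1-\nicefrac1e-\eps$ for monotone functions \citep{BF24b} and $0.401$ for general functions \citep{CLSZ26}. The former result also builds on non-oblivious local search. We can use the original potential of \citet{FW14}, since evaluating it exactly takes only $2^{\cO(r)}$ time.

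\section{Preliminaries}
\subsection{Submodular functions and matroids}
Throughout, $\rho:=1-\nicefrac1e$. For sets $X,Y$ and an element $u$, we write $X+u:=X\cup\{u\}$, $X-u:=X\setminus\{u\}$, $f(X|Y):=f(X\cup Y)-f(Y)$ and $f(u|Y):=f(\{u\}|Y)$.

\begin{definition}[submodular function]
A function $f:2^{[n]}\to\R$ is submodular if $f(u|Y)\ge f(u|Z)$ whenever $Y\subseteq Z$ and $u\notin Z$.
\end{definition}
For such a function, $f(X|Y)\ge f(X|Z)$ whenever $Y\subseteq Z$ and $X\cap Z=\emptyset$. Moreover, $f(X|Y)\le\sum_{u\in X}f(u|Y)$ for all $X$ and $Y$.

\begin{definition}[matroid]
A non-empty family $\M\subseteq2^{[n]}$ is a matroid if it is closed under taking subsets and, for all $X,Y\in\M$ with $|Y|<|X|$, some $u\in X\setminus Y$ satisfies $Y+u\in\M$. Its members are called independent, and its rank $r$ is the largest size of a member.
\end{definition}
If $G\in\M$ and $G\subseteq D\subseteq[n]$, then $\{X\subseteq[n]\setminus D\mid G\cup X\in\M\}$ is again a matroid, obtained by contracting $G$ and deleting $D\setminus G$. A \emph{partition matroid with two parts} has the form $\{X\mid |X\cap N_1|\le r_1,\ |X\cap N_2|\le r_2\}$, where $N_1,N_2$ partition $[n]$.

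We assume $r\ge1$, and we let $O$ denote an optimal solution. A randomized algorithm achieves an $\alpha$ approximation if it always outputs an independent set, and the expected value of this set is at least $\alpha\cdot f(O)$. Bounds on time and queries are worst-case bounds. An oracle call or an arithmetic operation on real numbers (including the constant $e$) counts as one step. Memory is the number of stored elements and numbers.

\subsection{Other useful lemmata}
We use three standard facts, whose short proofs are in Section~\ref{sec:proof_standard} of the appendix. In the first two, $f$ is non-negative and submodular. The weights in Lemma~\ref{lem:weights} form a greedy vector in the sense of \citet{Edmonds70}, and Lemma~\ref{lem:exchange} is a form of the exchange property of \citet{Brualdi69}.

\begin{lemma}\label{lem:weights}
There are weights $w:O\to\R_{\ge0}$ such that $f(P)\ge f(\emptyset)+w(P)$ for all $P\subseteq O$, with equality for $P=O$. Here $w(P):=\sum_{o\in P}w(o)$.
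\end{lemma}

\begin{lemma}\label{lem:disjoint}
For any set $P$ and any pairwise disjoint sets $R_1,\dots,R_m$, we have $\sum_{k=1}^m f(R_k|P)\ge-f(P)$.
\end{lemma}

\begin{lemma}\label{lem:exchange}
Let $S$ and $Q$ be disjoint independent sets of a matroid, and let $Q'$ consist of those $u\in Q$ for which $S+u$ is not independent. There is an injection $\pi:Q'\to S$ such that $S-\pi(u)+u$ is independent for all $u\in Q'$.
\end{lemma}

We also need a tail bound.
\begin{lemma}[\citealp{Hoeffding63}]\label{lem:hoeffding}
If $B$ is a sum of at most $r$ independent $\{0,1\}$-valued random variables, then $\Pr[B\ge\E[B]+t]\le e^{-2t^2/r}$ for all $t>0$.
\end{lemma}

\section{A \texorpdfstring{$(1-\nicefrac1e)$}{(1-1/e)}-approximation algorithm for the cardinality constraint}\label{section:cardinality}
We begin with the case $\M=\{X\subseteq[n]\mid|X|\le r\}$, where the branching can be built on the greedy algorithm. A call to \textsc{Greedy-Branching} (Algorithm~\ref{alg:cardinality}) receives the set $D$ of elements chosen at earlier levels, the subset $G\subseteq D$ of those that were kept, and a counter $c$. The initial call has $G=D=\emptyset$ and $c=0$.

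\begin{algorithm}[ht]
\KwIn{Sets $G\subseteq D\subseteq[n]$ with $|G|\le r$, and an integer $c\ge0$.}
$S\gets\emptyset$\;
\While{$|G\cup S|<r$ and some $u\in[n]\setminus(D\cup S)$ has $f(u|G\cup S)>0$}{
  Add to $S$ an element $u\in[n]\setminus(D\cup S)$ that maximizes $f(u|G\cup S)$\;
}
$X_{\alg}\gets G\cup S$ and $c'\gets c+|G|+1$\;
\If{$c'<60r$}{
  \For{$A\subseteq S$}{
    $X\gets\textsc{Greedy-Branching}(G\cup A,D\cup S,c')$\;
    \lIf{$f(X)>f(X_{\alg})$}{$X_{\alg}\gets X$}
  }
}
\Return $X_{\alg}$\;
\caption{\textsc{Greedy-Branching}$(G,D,c)$}
\label{alg:cardinality}
\end{algorithm}

\paragraph{Greedy phase.} The algorithm extends $G$ greedily by a set $S$ of elements outside $D$. The set $G\cup S$ is a candidate solution.

\paragraph{Branching phase.} The algorithm increases the counter by $|G|+1$. If the counter is still below $60r$, it tries every subset $A\subseteq S$ as the set of elements to keep.

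\paragraph{Time and space complexity.}
Let the root of the recursion tree be at level $1$. A node at level $k$ is determined by the sets $A_1,\dots,A_{k-1}$ chosen on the way to it. We encode each $A_i$ as a subset of $[r]$, using the positions of its elements in the greedy set of level $i$. The counter received by this node is
\[
\sum_{i=1}^{k-1}\Bigl(1+\sum_{j<i}|A_j|\Bigr)=k-1+\sum_{i=1}^{k-1}(k-1-i)\,|A_i|<60r.
\]
Hence $k\le60r$, and the number of nodes at level $k$ is at most
\[
\sum_{A_1,\dots,A_{k-1}\subseteq[r]}\exp\left(\frac{60r-\sum_{i}(k-1-i)|A_i|}{8}\right)
=e^{7.5r}\prod_{t=0}^{k-2}\bigl(1+e^{-t/8}\bigr)^r\le e^{17r},
\]
where we used $1+x\le e^x$ and $\sum_{t\ge0}e^{-t/8}\le9$. Each node takes $n\cdot2^{\cO(r)}$ time, so the total runtime is $n\cdot2^{\cO(r)}$. A depth-first traversal uses $\cO(r)$ memory per level.

\begin{theorem}\label{thm:cardinality}
For any non-negative submodular function and any cardinality bound $r$, the call $\textsc{Greedy-Branching}(\emptyset,\emptyset,0)$ achieves a $1-\nicefrac1e$ approximation with $n\cdot2^{\cO(r)}$ runtime and $\cO(r^2)$ memory.
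\end{theorem}

\begin{proof}
It remains to prove the approximation guarantee. It is trivial if $f(O)=0$, so we scale $f$ to have $f(O)=1$.

\subsubsection*{Step 1: Choosing a path}
Take the weights $w$ of Lemma~\ref{lem:weights}, and let
\[
P:=\Bigl\{o\in O\Bigm| w(o)\ge\frac1{11r}\Bigr\},\qquad \ell:=r-|P|,\qquad W:=f(\emptyset)+w(P).
\]
Since $|O\setminus P|\le\ell$, we have
\begin{equation}\label{eq:W}
1\ge f(P)\ge W\ge1-\frac{\ell}{11r}.
\end{equation}
Consider the root-to-leaf path that always chooses $A=P\cap S$, and let $m$ be its number of nodes. Let $S_k$ be the greedy set at its $k$-th node, and put $D_k:=S_1\cup\dots\cup S_k$ and $G_k:=P\cap D_k$. The $k$-th node receives $G_{k-1}$ and $D_{k-1}$, and its candidate is $X_k:=G_{k-1}\cup S_k$. Because the last node is a leaf,
\begin{equation}\label{eq:leaf}
\sum_{k=1}^m(|G_{k-1}|+1)\ge60r.
\end{equation}
Define the damage at level $k$ by $\delta_k:=-\min_{R\subseteq S_k}f(R|P)\ge0$. The sets $S_k$ are pairwise disjoint, so Lemma~\ref{lem:disjoint} gives
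\begin{equation}\label{eq:damage}
\sum_{k=1}^m\delta_k\le f(P)\le1.
\end{equation}

\subsubsection*{Step 2: The greedy guarantee at one level}
Fix $k\in[m]$. Write $G:=G_{k-1}$, $j:=|G|$, $Q:=P\setminus G$ and $q:=|Q|$. Then $Q\cap D_{k-1}=\emptyset$ and $r-j=q+\ell$. Let $\beta:=(1-1/q)^{q+\ell}$ if $q\ge1$, and $\beta:=0$ if $q=0$. We show that
\begin{equation}\label{eq:greedy}
f(X_k)\ge W-\delta_k-\beta\cdot w(Q).
\end{equation}
If $q=0$, this holds because $f(X_k)\ge f(G)=f(P)\ge W$.

For $q\ge1$ we follow the analysis of \citet{NWF78}. For $i=0,\dots,q+\ell$, let $Y_i$ be the set $G\cup S$ after $i$ iterations of the while loop, where $Y_i:=X_k$ if the loop ends sooner. For $i<q+\ell$, the gain $f(Y_{i+1})-f(Y_i)$ is non-negative, and it is at least $f(u|Y_i)$ for every $u\in Q$. Therefore,
\[
q\cdot(f(Y_{i+1})-f(Y_i))\ge f(Q|Y_i)=f(P\cup Y_i)-f(Y_i)\ge W-\delta_k-f(Y_i),
\]
where the last step uses $Y_i\setminus P\subseteq S_k$. Equivalently, $W-\delta_k-f(Y_{i+1})\le(1-1/q)(W-\delta_k-f(Y_i))$. Applying this $q+\ell$ times, we obtain
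\[
W-\delta_k-f(X_k)\le\beta\cdot(W-\delta_k-f(G))\le\beta\cdot w(Q),
\]
since $f(G)\ge f(\emptyset)+w(G)=W-w(Q)$. This is Ineq.~\eqref{eq:greedy}.

\subsubsection*{Step 3: Each kept element adds $\Omega(1/r)$ to the ratio}
Let $x:=(\ell+\frac12)/r\in[0,\frac32]$. If $q\ge2$, then $\ln(1-\frac1q)\le-\frac1q-\frac1{2q^2}$, which gives $\ln\beta\le-1-\frac{\ell}{q}-\frac1{2q}\le-1-x$. If $q\le1$, then $\beta=0$. Since $e^{-x}\le1-\frac x2$ on $[0,\frac32]$, in all cases $\beta\le\frac1e(1-\frac x2)$. Moreover, $w(Q)\le1-w(G)\le1-\frac j{11r}$ by the definition of $P$. Using $(1-y)(1-z)\le1-\frac{y+z}2$ for $y,z\in[0,1]$, we get
\[
\beta\cdot w(Q)\le\frac1e\left(1-\frac{\ell+1/2}{4r}-\frac{j}{22r}\right).
\]
It follows that
\begin{align*}
f(X_k)&\ge\rho-\frac{\ell}{11r}+\frac{\ell}{4er}+\frac1{8er}+\frac{j}{22er}-\delta_k &&\text{(By Ineq.~\eqref{eq:W} and~\eqref{eq:greedy})}\\
&\ge\rho+\frac{|G_{k-1}|+1}{60r}-\delta_k &&\text{(Since $4e<11$ and $22e<60$)}.
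\end{align*}
Summing over $k$ and applying Ineq.~\eqref{eq:leaf} and~\eqref{eq:damage} yields $\sum_{k=1}^mf(X_k)\ge\rho m$. Thus some candidate $X_k$ has value at least $\rho$.
\end{proof}

\section{Interlude: non-oblivious local search}\label{section:interlude}
Under a matroid constraint, the greedy algorithm is too weak, and we replace it by \textsc{Local-Search} (Subroutine~\ref{sub:local}). This is the algorithm of \citet{FW14}, with insertions and deletions allowed in addition to swaps. Since we need a guarantee for non-monotone functions, we give the full analysis.

For $p\in[0,1]$, let $S(p)$ be a random set that contains each element of $S$ independently with probability $p$. Given $G\in\M$, the potential of a set $S\subseteq[n]\setminus G$ is
\begin{equation}\label{eq:potential}
\Phi_G(S):=\int_0^1\frac{e^{p-1}}{p}\,\E[f(S(p)|G)]\,dp
=\sum_{\emptyset\ne A\subseteq S}f(A|G)\int_0^1e^{p-1}p^{|A|-1}(1-p)^{|S|-|A|}\,dp.
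\end{equation}
By the binomial theorem, the integrals on the right are integer combinations of the numbers $J_i:=\int_0^1e^{p-1}p^i\,dp$, which satisfy $J_0=\rho$ and $J_i=1-iJ_{i-1}$. For $|S|\le r$, we can therefore evaluate $\Phi_G(S)$ in $2^{\cO(r)}$ time and $\cO(r)$ memory.

\begin{algorithm}[ht]
\SetAlgorithmName{Subroutine}{subroutine}{List of Subroutines}
\KwIn{Sets $G\subseteq D\subseteq[n]$ with $G\in\M$, and a threshold $\tau>0$.}
$S\gets\emptyset$\;
\While{some $S'\subseteq[n]\setminus D$ satisfies $G\cup S'\in\M$, $|S'\setminus S|\le1$, $|S\setminus S'|\le1$ and $\Phi_G(S')>\Phi_G(S)+\tau$}{
  $S\gets$ the lexicographically first such $S'$\;
}
\Return $S$\;
\caption{\textsc{Local-Search}$(G,D,\tau)$}
\label{sub:local}
\end{algorithm}

From now on, let $v:=\max\{f(X)\mid X\in\M,\ |X|\le1\}$. Note that $v\le f(O)$.

\begin{lemma}\label{lem:local}
Subroutine~\ref{sub:local} makes at most $rv/\tau$ iterations, and it returns a set $S\subseteq[n]\setminus D$ with $G\cup S\in\M$. Moreover, for every $Q\subseteq[n]\setminus(D\cup S)$ with $G\cup Q\in\M$,
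\[
f(G\cup S)\ge(1-\rho)\cdot f(G)+\rho\cdot\min_{R\subseteq S}f(G\cup Q\cup R)-2r\tau.
\]
\end{lemma}

\begin{proof}
Write $\Phi:=\Phi_G$. For $Y\subseteq[n]\setminus G$ and $u\notin G\cup Y$, conditioning on whether $u$ is sampled in Eq.~\eqref{eq:potential} gives
\begin{equation}\label{eq:potential_marginal}
\Phi(u|Y)=\int_0^1e^{p-1}\,\E[f(u|G\cup Y(p))]\,dp.
\end{equation}
This expression is non-increasing in $Y$, so $\Phi$ is submodular. It is also at most $v$ whenever $\{u\}\in\M$. Since $\Phi(\emptyset)=0$, the potential never exceeds $rv$ during the search, which bounds the number of iterations.

\subsubsection*{Step 1: Using local optimality}
Let $S$ be the output. Apply Lemma~\ref{lem:exchange} to $S$ and $Q$ in the matroid $\{X\subseteq[n]\setminus D\mid G\cup X\in\M\}$, obtaining $Q'$ and $\pi$. No feasible swap, insertion or deletion increases $\Phi$ by more than $\tau$. These three kinds of moves give, respectively,
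\begin{align*}
\Phi(u|S)\le\Phi(u|S-\pi(u))&\le\Phi(\pi(u)|S-\pi(u))+\tau &&\text{for }u\in Q',\\
\Phi(u|S)&\le\tau &&\text{for }u\in Q\setminus Q',\\
0&\le\Phi(s|S-s)+\tau &&\text{for }s\in S\setminus\pi(Q').
\end{align*}
There are at most $2r$ inequalities here, and their sum yields
\begin{equation}\label{eq:local_opt}
\sum_{u\in Q}\Phi(u|S)\le\sum_{s\in S}\Phi(s|S-s)+2r\tau.
\end{equation}

\subsubsection*{Step 2: Integrating over $p$}
Let $\phi(p):=\E[f(G\cup S(p))]$ and $B:=\min_{R\subseteq S}f(G\cup Q\cup R)$. The expectation defining $\phi$ is multilinear in the sampling probabilities of the individual elements, so $\phi'(p)=\sum_{s\in S}\E[f(s|G\cup(S-s)(p))]$. By Eq.~\eqref{eq:potential_marginal},
\[
\sum_{s\in S}\Phi(s|S-s)=\int_0^1e^{p-1}\phi'(p)\,dp.
\]
By Eq.~\eqref{eq:potential_marginal} and submodularity,
\[
\sum_{u\in Q}\Phi(u|S)\ge\int_0^1e^{p-1}\,\E[f(Q|G\cup S(p))]\,dp\ge\int_0^1e^{p-1}(B-\phi(p))\,dp.
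\]
We substitute both into Ineq.~\eqref{eq:local_opt} and use $\int_0^1e^{p-1}dp=\rho$ to get
\[
\rho B-2r\tau\le\int_0^1e^{p-1}(\phi(p)+\phi'(p))\,dp=\phi(1)-\frac{\phi(0)}e=f(G\cup S)-(1-\rho)f(G).\qedhere
\]
\end{proof}

\section{A \texorpdfstring{$(1-\nicefrac1e-\eps)$}{(1-1/e-eps)}-approximation algorithm for matroids}\label{section:matroid}
Our main algorithm, \textsc{Capped-Branching} (Algorithm~\ref{alg:matroid}), has an integer parameter $m\ge2$, which is the depth of the recursion. If $v=0$, then $f(O)=0$ by submodularity, and we return $\emptyset$. Otherwise, we set
\[
\tau:=\frac{v}{2mr}\qquad\text{and}\qquad b:=\min\Bigl\{r,\ \bigl\lceil\rho r+\sqrt{r\ln m}\,\bigr\rceil\Bigr\},
\]
and we make the initial call with $G=D=\emptyset$ and $k=1$.

\begin{algorithm}[ht]
\SetAlgorithmName{Algorithm}{algorithm}{List of Algorithms}
\KwIn{Sets $G\subseteq D\subseteq[n]$ with $G\in\M$, and a level $k\in[m]$.}
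$S\gets\textsc{Local-Search}(G,D,\tau)$\;
$X_{\alg}\gets G\cup S$\;
\If{$k<m$}{
  \For{$A\subseteq S$ with $|G|+|A|\le b$\label{line:cap}}{
    $X\gets\textsc{Capped-Branching}(G\cup A,D\cup S,k+1)$\;
    \lIf{$f(X)>f(X_{\alg})$}{$X_{\alg}\gets X$}
  }
}
\Return $X_{\alg}$\;
\caption{\textsc{Capped-Branching}$(G,D,k)$}
\label{alg:matroid}
\end{algorithm}

\paragraph{Search phase.} The algorithm extends the kept set $G$ by a local optimum $S$ outside $D$. The candidate $G\cup S$ is independent, and hence so is every set $G\cup A$ passed to a recursive call.

\paragraph{Branching phase.} The algorithm tries all subsets of $S$ as the set of elements to keep, subject to the cap at Line~\ref{line:cap}: at most $b$ elements are kept along an entire root-to-leaf path.

\paragraph{Time and space complexity.}
As in Section~\ref{section:cardinality}, we encode a node at level $k$ by sets $A_1,\dots,A_{k-1}\subseteq[r]$. Their total size is now at most $b$. Since $\rho r\le b\le r$ and $e/\rho<5$, each level has at most
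\[
\sum_{j=0}^b\binom{mr}{j}\le\left(\frac{emr}{b}\right)^b\le5^r m^b
\]
nodes. By Lemma~\ref{lem:local}, the local search at a node makes at most $2mr^2$ iterations. Each iteration examines $\cO(nr)$ sets $S'$. For each of them, it spends $\cO(mr)$ time to test that $S'$ avoids $D$, and $2^{\cO(r)}$ time to test independence and evaluate the potential. The total runtime over the $m$ levels is therefore $n\cdot2^{\cO(r)}\cdot m^{b+3}$. Moreover,
\[
m^{b+3}\le m^{\rho r}\cdot\exp\bigl(\sqrt r\,\ln^{3/2}m+4\ln m\bigr)\le m^{\rho r}\cdot2^{\cO(r+\ln^3m)}
\]
by the AM--GM inequality. A depth-first traversal uses $\cO(r)$ memory per level.

\medskip
Part (i) of Theorem~\ref{thm:intro_upper} is the case $m=\lceil3/\eps\rceil$ of the next theorem.

\begin{theorem}\label{thm:matroid}
For any non-negative submodular function $f$, any matroid $\M$ of rank $r$ and any integer $m\ge2$, the call $\textsc{Capped-Branching}(\emptyset,\emptyset,1)$ returns a set $X_{\alg}\in\M$ with
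\[
f(X_{\alg})\ge\left(1-\frac1e-\frac3m\right)\cdot f(O)+\frac1e\cdot f(\emptyset).
\]
It uses $\cO(mr)$ memory. Its runtime is at most $n\cdot2^{\cO(r+\ln^3m)}\cdot m^{(1-1/e)r}$, and also at most $n\cdot2^{\cO(r)}\cdot m^{r+3}$.
\end{theorem}

\begin{proof}
It remains to prove the inequality. We define a random path and bound the expected average value of its candidates. This randomness is used only in the analysis.

\subsubsection*{Step 1: A path for every subset of $O$}
Given $T\subseteq O$, set $G_0=D_0:=\emptyset$, and for $k\in[m]$ define
\[
S_k:=\textsc{Local-Search}(G_{k-1},D_{k-1},\tau),\qquad D_k:=D_{k-1}\cup S_k,\qquad G_k:=T\cap D_k.
\]
These calls are valid because $G_k\subseteq O$ is independent. The sets $S_1,\dots,S_m$ are pairwise disjoint. Let $X_k:=G_{k-1}\cup S_k$ and $V(T):=\frac1m\sum_{k=1}^mf(X_k)$. Every $X_k$ is independent, so $V(T)\le f(O)$. If $|T|\le b$, then the choices $A=T\cap S_k$ respect the cap at Line~\ref{line:cap}. In that case every $X_k$ is a candidate of the algorithm, and $V(T)\le f(X_{\alg})$.

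\subsubsection*{Step 2: Lower bounding $V(T)$ for a fixed $T$}
Take the weights $w$ of Lemma~\ref{lem:weights}, and define
\[
Z_k:=w(G_k)+\rho\cdot w(O\setminus D_k)\qquad\text{for }k=0,\dots,m.
\]
Fix $k\in[m]$, and let $Q_k:=O\setminus D_k$. The set $G_{k-1}\cup Q_k\subseteq O$ is independent, and $2r\tau\le f(O)/m$. Hence Lemma~\ref{lem:local} provides a set $R_k\subseteq S_k$ with
\begin{equation}\label{eq:one_level}
f(X_k)\ge(1-\rho)\cdot f(G_{k-1})+\rho\cdot f(G_{k-1}\cup Q_k\cup R_k)-\frac{f(O)}m.
\end{equation}
Let $P_k:=G_{k-1}\cup Q_k\cup(R_k\cap O)$, which is a disjoint union of subsets of $O$. Then
\begin{align*}
f(G_{k-1}\cup Q_k\cup R_k)&=f(P_k)+f(R_k\setminus O|P_k)\\
&\ge f(P_k)+f(R_k|O) &&\text{(By submodularity)}\\
&\ge f(\emptyset)+w(G_{k-1})+w(Q_k)+f(R_k|O) &&\text{(By Lemma~\ref{lem:weights})}.
\end{align*}
We also have $f(G_{k-1})\ge f(\emptyset)+w(G_{k-1})$ and $w(Q_k)=w(O\setminus D_{k-1})-w(O\cap S_k)$. Substituting these three relations into Ineq.~\eqref{eq:one_level} gives
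\[
f(X_k)\ge f(\emptyset)+Z_{k-1}-\rho\cdot w(O\cap S_k)+\rho\cdot f(R_k|O)-\frac{f(O)}m.
\]
Because the sets $S_k$ are disjoint, $\sum_kw(O\cap S_k)\le w(O)\le f(O)$, and $\sum_kf(R_k|O)\ge-f(O)$ by Lemma~\ref{lem:disjoint}. Averaging over $k$, we obtain
\begin{equation}\label{eq:V}
V(T)\ge f(\emptyset)+\frac1m\sum_{k=1}^mZ_{k-1}-\frac{2\rho+1}{m}\cdot f(O).
\end{equation}

\subsubsection*{Step 3: Keeping each optimal element with probability $\rho$}
Now let $T$ contain each element of $O$ independently with probability $\rho$. Fix $o\in O$, and compare the paths of two sets that differ only in $o$. Subroutine~\ref{sub:local} is deterministic, and its inputs on the two paths agree as long as $o\notin D_{k-1}$. So the two paths produce the same sets $S_k$, up to and including the first one that contains $o$, if there is one. For every $k$, the event $o\in D_k$ therefore depends only on $T-o$, and it is independent of the event $o\in T$. Hence $\Pr[o\in G_k]=\rho\cdot\Pr[o\in D_k]$, and
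\[
\E[Z_k]=\sum_{o\in O}w(o)\cdot\bigl(\rho\Pr[o\in D_k]+\rho\Pr[o\notin D_k]\bigr)=\rho\cdot w(O)=\rho\cdot(f(O)-f(\emptyset)).
\]
Together with Ineq.~\eqref{eq:V}, this gives
\begin{equation}\label{eq:EV}
\E[V(T)]\ge\rho\cdot f(O)+(1-\rho)\cdot f(\emptyset)-\frac{2\rho+1}{m}\cdot f(O).
\end{equation}

\subsubsection*{Step 4: Accounting for the cap}
If $b=r$, then $|T|\le b$ always holds. Otherwise $b\ge\E[|T|]+\sqrt{r\ln m}$, and Lemma~\ref{lem:hoeffding} gives $\Pr[|T|>b]\le m^{-2}\le\frac1{2m}$. In both cases, Step 1 implies
\[
\E[V(T)]\le f(X_{\alg})+\frac{f(O)}{2m}.
\]
The theorem follows from this and Ineq.~\eqref{eq:EV}, since $2\rho+\frac32<3$.
\end{proof}

The term $f(\emptyset)/e$ lets us remove the error by enumerating one element of the solution. This is a standard device, used for the same purpose by \citet{FW14}.

\begin{corollary}\label{cor:exact}
There is a deterministic algorithm that achieves a $1-\frac1e+\frac1{9r}$ approximation for any non-negative submodular function and any matroid of rank $r$, with $n^2\cdot2^{\cO(r)}\cdot r^{(1-1/e)r}$ runtime and $\cO(r^2)$ memory.
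\end{corollary}
\begin{proof}
If $r=1$, we try all independent sets. Otherwise, for each $u$ with $\{u\}\in\M$, we run Algorithm~\ref{alg:matroid} with $m=12r$ on the function $X\mapsto f(X+u)$ and the matroid obtained by contracting $u$, and we add $u$ to its output. We return the best among these sets and $\emptyset$. The resource bounds follow from Theorem~\ref{thm:matroid}.

If $O=\emptyset$, the output is optimal. Otherwise, let $u$ be an element of $O$ with the largest weight in Lemma~\ref{lem:weights}. Then $f(\{u\})\ge f(\emptyset)+w(O)/r\ge f(O)/r$. The instance defined by $u$ has optimal value $f(O)$, and its value on the empty set is $f(\{u\})$. By Theorem~\ref{thm:matroid}, the output has value at least
\[
\left(\rho-\frac1{4r}+\frac1{er}\right)\cdot f(O)\ge\left(\rho+\frac1{9r}\right)\cdot f(O).\qedhere
\]
\end{proof}

\section{A matching lower bound on the exponent}\label{section:lower}
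In this section, we prove the following theorem and derive Theorem~\ref{thm:intro_lower} from it. The matroid is given to the algorithm explicitly, and only value queries are counted.

\begin{theorem}\label{thm:lower}
For every integer $d\ge1$, there is a number $r_0(d)$ for which the following holds. Let $L\ge10$, $K\ge2$ and $r\ge\max\{r_0(d),\,dKL^4\}$ be integers, and let $h(r)\ge1$. Suppose that a randomized algorithm makes at most $h(r)\cdot n^d$ value queries and achieves a $\rho-\frac1{8KL^2}$ approximation, for all non-negative submodular functions and all rank-$r$ partition matroids with two parts. Then
\[
h(r)\ge3^{-r}\cdot K^{(\rho-6/L)r}.
\]
\end{theorem}

The proof has three parts. We first describe a monotone function that hides a set. We then combine two such functions into a non-monotone instance. Finally, we show that an algorithm with few queries is unlikely to detect either hidden set.

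\subsection{The building block: a function that hides a set}
We use a variant of the functions of \citet{NW78}. Define
\[
\lambda(z):=\begin{cases}1-z&\text{if }z\le0,\\ e^{-z}&\text{if }0\le z\le1,\\ (2-z)/e&\text{if }1\le z\le2,\\ 0&\text{if }z\ge2.\end{cases}
\]

\begin{definition}[hiding function]\label{def:hiding}
Let $H$ be a subset of size $k$ of a finite set $N$, and let $q$ be an integer with $0\le q<k$. For $X\subseteq N$, put $\mu(X):=\max\{|X\cap H|,q\}$ and
\[
g(X):=k-(k-\mu(X))\cdot\lambda\left(\frac{|X|-\mu(X)}{k-q}\right),\qquad
\bar g(X):=k-(k-q)\cdot\lambda\left(\frac{|X|-q}{k-q}\right).
\]
\end{definition}

The function $\bar g$ does not depend on the choice of $H$. The next lemma is proved in Section~\ref{sec:proof_hiding} of the appendix.

\begin{lemma}\label{lem:hiding}
The functions in Definition~\ref{def:hiding} have the following properties.
\begin{enumerate}[i.]
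\item Both are submodular, vanish on $\emptyset$, take values in $[0,k]$, and have all single-element marginal values in $[0,1]$. Moreover, $g(H)=k$.
\item If $|X|\le q$, then $\bar g(X)=|X|$. If $|X|=q+(k-q)z$ with $z\in[0,1]$, then $|X|-\bar g(X)\ge(k-q)z^2/3$. In both cases, $\bar g(X)\le\rho k+q/e$.
\item If $X$ is fixed and $H$ is a uniformly random subset of $N$ of size $k$, then
\[
\Pr[g(X)\ne\bar g(X)]\le2^k\cdot(3k/|N|)^{q+1}.
\]
\end{enumerate}
\end{lemma}

\subsection{The hard instance}
Let $d,L,K,r$ be as in Theorem~\ref{thm:lower}, and put $\eta:=1/L$. We choose
\begin{align*}
r_1&:=dKL^3, & q_1&:=dL, & n_1&:=3r_1\bigl\lceil K^{r/q_1}\bigr\rceil,\\
r_2&:=r-r_1, & q_2&:=\lfloor(\rho-4\eta)r_2\rfloor, & n_2&:=3Kr_2.
\end{align*}
Then $r_2\ge(1-\eta)r$ and $q_1/r_1=\eta^2/K$. Also, $0\le q_i<r_i\le n_i$ for $i\in\{1,2\}$.

The ground set is the disjoint union of $N_1$ and $N_2$, where $|N_i|=n_i$. For a set $X$, write $X_i:=X\cap N_i$. The matroid is $\M:=\{X\mid|X_1|\le r_1,\ |X_2|\le r_2\}$, which has rank $r$. Given sets $O_i\subseteq N_i$ of size $r_i$, let $g_i$ and $\bar g_i$ be the functions of Definition~\ref{def:hiding} with $(N,H,k,q)=(N_i,O_i,r_i,q_i)$. The objective is
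\begin{equation}\label{eq:hard}
f(X):=\frac{g_1(X_1)}{r_1}\cdot\left(1-\frac{|X_2|-g_2(X_2)}{n_2}\right)+\frac{\eta\,|X_2|}{n_2}.
\end{equation}
We define $\bar f$ by the same formula, with $\bar g_1,\bar g_2$ in place of $g_1,g_2$. It does not depend on $O_1$ and $O_2$.

\begin{lemma}\label{lem:valid}
The functions $f$ and $\bar f$ are non-negative and submodular. The maximum of $f$ over $\M$ is $f^*:=1+\frac{\eta}{3K}$.
\end{lemma}
\begin{proof}
Let $\psi(X_2):=1-(|X_2|-g_2(X_2))/n_2$. By Lemma~\ref{lem:hiding}(i), $\psi$ is submodular and non-increasing, with values in $[0,1]$. Hence $f\ge0$. The last term of Eq.~\eqref{eq:hard} is linear, so it suffices to show that $g_1(X_1)\psi(X_2)$ is submodular.

The marginal value of $u\in N_1\setminus X$ for this product is $g_1(u|X_1)\cdot\psi(X_2)$. Both factors are non-negative and non-increasing in $X$. The marginal value of $u\in N_2\setminus X$ is the negative of $g_1(X_1)\cdot(-\psi(u|X_2))$. Here both factors are non-negative and non-decreasing in $X$. So in either case the marginal value is non-increasing in $X$. The same argument applies to $\bar f$.

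Finally, every $X\in\M$ has $f(X)\le1+\eta r_2/n_2=f^*$, and equality holds for $O_1\cup O_2$ because $g_i(O_i)=r_i$.
\end{proof}

\begin{lemma}\label{lem:gap}
Every $X\in\M$ satisfies $\bar f(X)\le\bigl(\rho-\frac{\eta^2}{4K}\bigr)\cdot f^*$.
\end{lemma}
\begin{proof}
Let $\Delta:=|X_2|-\bar g_2(X_2)\in[0,n_2]$. By Lemma~\ref{lem:hiding}(ii), $\bar g_1(X_1)/r_1\le\rho+\frac{q_1}{er_1}=\rho+\frac{\eta^2}{eK}$. Therefore,
\begin{equation}\label{eq:bar_f}
\bar f(X)\le\rho+\frac{\eta^2}{eK}+\frac{\eta|X_2|-\rho\Delta}{n_2}.
\end{equation}
If $|X_2|\le q_2$, then $\eta|X_2|-\rho\Delta\le\eta q_2$. Otherwise, $|X_2|=q_2+(r_2-q_2)z$ for some $z\in[0,1]$, and Lemma~\ref{lem:hiding}(ii) gives
\[
\eta|X_2|-\rho\Delta\le\eta q_2+(r_2-q_2)\left(\eta z-\frac{\rho z^2}3\right)\le\eta q_2+\frac{3\eta^2}{4\rho}\,r_2\le\eta q_2+2\eta^2r_2.
\]
Since $q_2\le(\rho-4\eta)r_2$, in both cases $\eta|X_2|-\rho\Delta\le(\rho\eta-2\eta^2)r_2$. Substituting this and $n_2=3Kr_2$ into Ineq.~\eqref{eq:bar_f}, we get
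\[
\bar f(X)\le\rho f^*-\left(\frac23-\frac1e\right)\frac{\eta^2}{K}.
\]
The lemma follows because $\frac23-\frac1e>0.29$ and $f^*\le1+\frac1{60}$.
\end{proof}

\subsection{Bounding the number of queries}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $O_1$ and $O_2$ independently and uniformly at random among the subsets of $N_1$ and $N_2$ of sizes $r_1$ and $r_2$.

\subsubsection*{Step 1: A fixed set rarely distinguishes $f$ from $\bar f$}
We have $3r_1/n_1\le K^{-r/q_1}$ and $3r_2/n_2=1/K$. Moreover, $q_2+1\ge(\rho-4\eta)(1-\eta)r\ge(\rho-5\eta)r$. By Lemma~\ref{lem:hiding}(iii), every fixed set $X$ satisfies
\[
\Pr[f(X)\ne\bar f(X)]\le2^{r_1}K^{-r}+2^{r_2}K^{-(\rho-5\eta)r}\le2^{r+1}K^{-(\rho-5\eta)r}=:p.
\]

\subsubsection*{Step 2: The algorithm must distinguish $f$ from $\bar f$}
Fix the random choices of the algorithm, and run it on $(\bar f,\M)$, which is a valid instance by Lemma~\ref{lem:valid}. Its queries and its output form a list of at most $h(r)n^d+1\le2h(r)n^d$ sets, and this list does not depend on $O_1,O_2$. With probability at least $1-2h(r)n^dp$, the functions $f$ and $\bar f$ agree on the entire list. In that event, by induction on the queries, the run on $f$ is identical to the run on $\bar f$, and the value of its output is bounded by Lemma~\ref{lem:gap}. In any event, this value is at most $f^*$. Averaging also over the random choices of the algorithm, its expected value on $f$ is at most
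\[
\left(\rho-\frac{\eta^2}{4K}+2h(r)n^dp\right)\cdot f^*.
\]
By assumption, the expected value is at least $(\rho-\frac{\eta^2}{8K})f^*$ for every choice of $O_1,O_2$. Since $r\ge KL^4\ge8KL^2$, it follows that
\begin{equation}\label{eq:must_distinguish}
2h(r)n^dp\ge\frac{\eta^2}{8K}\ge\frac1r.
\end{equation}

\subsubsection*{Step 3: The factor $n^d$ is small}
Since $r\ge q_1$, we have $n\le6r_1K^{r/q_1}+3Kr_2\le6rK^{r/q_1}$. As $q_1=d/\eta$, this gives $n^d\le(6r)^dK^{\eta r}$. By Ineq.~\eqref{eq:must_distinguish},
\[
h(r)\ge\frac{K^{(\rho-6\eta)r}}{4r\,(6r)^d\,2^r}.
\]
It remains to choose $r_0(d)$ so that $4r(6r)^d\le(3/2)^r$ for all $r\ge r_0(d)$.
\end{proof}

\begin{corollary}\label{cor:lower}
There is an absolute constant $c>0$ with the following property. Let $d\ge1$ be an integer, and consider a randomized algorithm that makes at most $h(r)\cdot n^d$ value queries, where $h\ge1$, on partition matroids with two parts.
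\begin{enumerate}[i.]
\item If it achieves a $\rho-\eps$ approximation with $0<\eps\le10^{-4}$, then $h(r)\ge\bigl(c/(\eps\ln^2(1/\eps))\bigr)^{\rho r}$ for all $r$ that are sufficiently large in terms of $d$ and $\eps$.
\item If it achieves a $\rho$ approximation, then $h(r)\ge r^{(\rho-o(1))r}$ as $r\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $L:=\lceil\ln(1/\eps)\rceil$ and $K:=\lfloor1/(8\eps L^2)\rfloor$. Since $\eps\le10^{-4}$, we have $L\ge10$ and $K\ge2$. Also $\eps\le1/(8KL^2)$, so Theorem~\ref{thm:lower} applies for all large $r$. From $K\le1/\eps$ we get $K^{6/L}\le e^6$, and hence $h(r)\ge(3e^6)^{-r}K^{\rho r}$. The claim follows because $K\ge1/(64\eps\ln^2(1/\eps))$.

For (ii), take $L:=\lceil\ln r\rceil$ and $K:=\lfloor r/(dL^4)\rfloor$. The threshold $r_0(d)$ does not depend on $K$ or $L$, so Theorem~\ref{thm:lower} applies for all large $r$. Since $\ln K=(1-o(1))\ln r$, it gives $\ln h(r)\ge(\rho-o(1))\,r\ln r$.
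\end{proof}

\appendix
\section{Supplementary proofs}
\subsection{Proofs of Lemmas~\ref{lem:weights}, \ref{lem:disjoint} and~\ref{lem:exchange}}\label{sec:proof_standard}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
List the elements of $O$ as $o_1,\dots,o_t$, and let $w(o_i):=f(o_i|\{o_1,\dots,o_{i-1}\})$. By submodularity and the optimality of $O$, we have $w(o_i)\ge f(O)-f(O-o_i)\ge0$. For $P\subseteq O$,
\[
f(P)-f(\emptyset)=\sum_{o_i\in P}f(o_i|P\cap\{o_1,\dots,o_{i-1}\})\ge w(P),
\]
with equality for $P=O$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
Replacing $R_k$ by $R_k\setminus P$ does not change $f(R_k|P)$, so we may assume that each $R_k$ is disjoint from $P$. By submodularity and non-negativity,
\[
\sum_{k=1}^mf(R_k|P)\ge\sum_{k=1}^mf(R_k|P\cup R_1\cup\dots\cup R_{k-1})=f(P\cup R_1\cup\dots\cup R_m)-f(P)\ge-f(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
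For $u\in Q'$, let $C_u$ be the unique circuit in $S+u$. Then $S-s+u$ is independent for every $s\in C_u-u$. For any $U\subseteq Q'$, the set $\bigcup_{u\in U}(C_u-u)\subseteq S$ spans the independent set $U$, so it has at least $|U|$ elements. By Hall's theorem, we can choose distinct elements $\pi(u)\in C_u-u$ for $u\in Q'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hiding}}\label{sec:proof_hiding}
\begin{proof}[Proof of Lemma~\ref{lem:hiding}]
The function $\lambda$ is non-negative, non-increasing, convex and $1$-Lipschitz. Its left derivative satisfies $-\lambda'_-(z)\ge\lambda(z)$ for all $z\ge0$: the two sides are equal on $[0,1]$ and on $(2,\infty)$, and on $(1,2]$ they are $1/e$ and $(2-z)/e$. Let $\kappa:=k-q$, and for an integer $t$ define
\[
\sigma(t):=\kappa\cdot\left(\lambda\Bigl(\frac t\kappa\Bigr)-\lambda\Bigl(\frac{t+1}\kappa\Bigr)\right).
\]
Then $\sigma$ is non-increasing, with values in $[0,1]$. By convexity, every integer $s\ge0$ satisfies
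\begin{equation}\label{eq:kink}
\sigma(s-1)\ge-\lambda'_-(s/\kappa)\ge\lambda(s/\kappa).
\end{equation}

\subsubsection*{Step 1: Proving (i)}
From the definition, $g(\emptyset)=\bar g(\emptyset)=k-\kappa(1+q/\kappa)=0$, both functions are at most $k$, and $g(H)=k$. For $u\notin X$, we have $\bar g(u|X)=\sigma(|X|-q)$, which lies in $[0,1]$ and is non-increasing in $X$.

For $g$, let $a:=|X\cap H|$ and $s:=|X\setminus H|$, so that $|X|-\mu(X)=s+\min\{a,q\}-q$. Adding an element $u\notin X$ increases $\mu$ by one if $u\in H$ and $a\ge q$, and leaves $\mu$ unchanged otherwise. Hence
\[
g(u|X)=\begin{cases}
\dfrac{k-\max\{a,q\}}{\kappa}\cdot\sigma(s+\min\{a,q\}-q)&\text{if }u\notin H,\\[2mm]
\sigma(s+a-q)&\text{if }u\in H\text{ and }a<q,\\[1mm]
\lambda(s/\kappa)&\text{if }u\in H\text{ and }a\ge q.
\end{cases}
\]
All these values lie in $[0,1]$. For $u\notin H$, the marginal value is a product of two non-negative factors, each of which is non-increasing in $a$ and in $s$. For $u\in H$, each of the two expressions is non-increasing in $a$ and in $s$. The step from $a=q-1$ to $a=q$ changes the marginal value from $\sigma(s-1)$ to $\lambda(s/\kappa)$, which is not an increase, by Ineq.~\eqref{eq:kink}. Thus $g$ is submodular. Both functions are non-negative, because they vanish on $\emptyset$ and have non-negative marginal values.

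\subsubsection*{Step 2: Proving (ii)}
If $|X|\le q$, then $\bar g(X)=k-\kappa+(|X|-q)=|X|$. If $|X|=q+\kappa z$ with $z\in[0,1]$, then $\bar g(X)=k-\kappa e^{-z}$, and
\[
|X|-\bar g(X)=\kappa\,(z-1+e^{-z})\ge\kappa\left(\frac{z^2}2-\frac{z^3}6\right)\ge\frac{\kappa z^2}3.
\]
Since $\bar g(X)$ is non-decreasing in $|X|$, in both cases it is at most $k-\kappa/e=\rho k+q/e$.

\subsubsection*{Step 3: Proving (iii)}
If $|X|\ge3k$, then both arguments of $\lambda$ in Definition~\ref{def:hiding} are at least $2$, so $g(X)=\bar g(X)=k$. Now let $|X|<3k$. The two functions can differ on $X$ only if $|X\cap H|\ge q+1$. Draw the $k$ elements of $H$ one at a time without replacement. Any $q+1$ specified draws all land in $X$ with probability at most $(|X|/|N|)^{q+1}$. A union bound over the $\binom{k}{q+1}\le2^k$ choices of draws completes the proof.
\end{proof}

\end{document}
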